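# A sharper modular equality for $m$-ovoids of elliptic quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilyuk, Metsch and Pavese proved that the parameter $m$ of an $m$-ovoid of $\mathcal Q^-(2r+1,q)$ satisfies a quadratic congruence modulo $q+1$. For every even $q$ and every $r\ge2$ we raise the modulus to $4(q+1)$, which excludes half of the residue classes that they left open. In rank three we obtain further restrictions for all $q$. Every $(q+1)$-ovoid of $\mathcal Q^-(7,q)$ is classical, and for $q>2$ the next possible value of $m$ is at least $q+3$ and exceeds $1.3q$. In particular $\mathcal Q^-(7,3)$ has no $5$-ovoid, which answers a question of the same authors. We determine all $m$-ovoids of $\mathcal Q^-(7,3)$, $\mathcal Q^-(7,4)$ and $\mathcal Q^-(9,2)$.

## 1. Introduction

An *$m$-ovoid* of the elliptic quadric $\mathcal Q^-(2r+1,q)$, $r\ge 2$, is a set $\mathcal O$ of its points meeting every generator in exactly $m$ points. Put
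$$\theta=\frac{q^r-1}{q-1}.$$
The complement of an $m$-ovoid is a $(\theta-m)$-ovoid, and $\mathcal O$ is *trivial* if $m\in\{0,\theta\}$.

### Known results

For $r=2$, a non-trivial $m$-ovoid has $m=(q+1)/2$, by work of Segre and of Bruen and Hirschfeld (see [7]). In higher rank, the strongest congruence known to us is the main theorem of Gavrilyuk, Metsch and Pavese [7, Theorem 1.1]:
$$q+1\ \text{ divides }\ \begin{cases}m^2-m& r\text{ odd},\\ m^2& r\text{ even},\ q\text{ even},\\ m^2+\frac{q+1}{2}m& r\text{ even},\ q\text{ odd}.\end{cases}\tag{1}$$
For even $q$, this says exactly that $m(\theta-m)\equiv0\pmod{q+1}$.

Refining a bound of Bamberg, Kelly, Law and Penttila [3], the same authors proved [7, Theorem 4.1] that $m>0$ implies
$$m\ge\frac{\sqrt{4q^{r+1}+4q+1}-3}{2(q-1)}.\tag{2}$$
For odd $r=2e-1$, the least integer allowed by (2) is attained by field reduction of $\mathcal Q^-(3,q^e)$ [9]. For $r=3$ we call this example the *classical $(q+1)$-ovoid*. In [7] it is shown that every $(q+1)$-ovoid of $\mathcal Q^-(7,q)$ is classical when $q\in\{2,3\}$, and it is asked whether $\mathcal Q^-(7,3)$ has a $5$-ovoid.

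Later work concerns lower bounds. Bamberg, Bishnoi, Ihringer and Ravi [2] gave a bound for all classical polar spaces, which is weaker than (2) for elliptic quadrics. De Beule, Mannaert and Smaldore [6] extended (2) to symplectic and Hermitian spaces. They also state a larger bound for elliptic quadrics with $q>2$ and $r\ge4$, which we do not use. As stated in Theorem 1.1 of the arXiv version, it gives $m\ge18$ for $\mathcal Q^-(11,3)$, whereas field reduction of $\mathcal Q^-(3,27)$ gives a $13$-ovoid.

### New results

**Theorem 1.** *Let $q$ be even and $r\ge2$. If $\mathcal Q^-(2r+1,q)$ has an $m$-ovoid, then*
$$m(\theta-m)\equiv0\pmod{4(q+1)}.$$
*Moreover, an $m$-ovoid $\mathcal O$ and an $m'$-ovoid $\mathcal O'$ satisfy $|\mathcal O\cap\mathcal O'|\equiv mm'\pmod 2$.*

Since $\theta$ and $q+1$ are odd, the new condition is that $m\equiv0$ or $\theta\pmod4$. It excludes exactly half of the classes modulo $4(q+1)$ that satisfy (1). The constant $4$ cannot be increased in general, because the $3$-ovoid of $\mathcal Q^-(7,2)$ has $m(\theta-m)=12$.

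In rank three, the value $m=q+2$ satisfies (1) and (2) for every $q$. Our second theorem excludes it for all $q>2$, odd or even.

**Theorem 2.** *Let $q$ be any prime power and let $\mathcal O$ be a non-trivial $m$-ovoid of $\mathcal Q^-(7,q)$. Passing to the complement if necessary, assume $m\le(q^2+q)/2$. Then either*

* *$m=q+1$ and $\mathcal O$ is classical, or*
* *$m\ge q+3$ and $m>\kappa q$, where $\kappa=\frac{\sqrt{13}-1}{2}=1.302\ldots$*

**Corollary 3.**

1. *The non-trivial $m$-ovoids of $\mathcal Q^-(7,3)$ and $\mathcal Q^-(7,4)$ are exactly the classical $(q+1)$-ovoids and their complements.*
2. *$\mathcal Q^-(9,2)$ has no non-trivial $m$-ovoid.*
3. *If $q$ is even and the Hermitian polar space $\mathcal H(2r,q^2)$ has an $m$-ovoid, then $m\equiv0$ or $1\pmod4$.*

For odd $q$ and $r\ge4$ we do not improve on (1).

## 2. Preliminaries

Let $Q$ be the elliptic quadratic form on $V=\mathbb F_q^{2r+2}$, with polar form $B$. Let $\mathcal O$ be an $m$-ovoid with characteristic function $\chi$, and put
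$$u=m(q-1).$$

We use two known facts. First, by [3] and [7, Eq. (2.1) and Lemma 2.1], for every point $P$ of $\mathrm{PG}(V)$,
$$|\mathcal O|=m(q^{r+1}+1),\qquad |P^\perp\cap\mathcal O|=m(q^r+1)-q^r\chi(P).\tag{3}$$

Second, fix a point $P$ of the quadric. For each line $\ell$ of the quadric through $P$, put $t(\ell)=|(\ell\setminus\{P\})\cap\mathcal O|$. By (3) and [7, Lemma 3.1],
$$\sum_\ell t=(m-\chi(P))(q^r+1),\qquad
\sum_\ell t(t-1)=\begin{cases}u(u+1)&P\notin\mathcal O,\\ (u+1)(u+2)-q^{r+1}-q&P\in\mathcal O.\end{cases}\tag{4}$$

We encode $\mathcal O$ by the function $f\colon V\to\mathbb Z$ with
$$f(0)=-u,\qquad f(x)=\chi(\langle x\rangle)\quad(x\neq0).$$
It vanishes on non-singular vectors, and
$$\sum_x f(x)^2=u(q^{r+1}+1)+u^2.\tag{5}$$

The next lemma restates the standard link between $m$-ovoids and two-weight sets [3]. Let $p$ be the characteristic, let $\mathrm{Tr}$ be the absolute trace, and put $\psi(a)=e^{2\pi i\,\mathrm{Tr}(a)/p}$. We write $f(U)=\sum_{x\in U}f(x)$.

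**Lemma 4.** *For all $y\in V$,*
$$\sum_x f(x)\,\psi(B(x,y))=-q^{r+1}f(y).$$
*Consequently $f(U)=-q^{\dim U-r-1}f(U^\perp)$ for every vector subspace $U$.*

*Proof.* A point of $\mathcal O$ contributes $q-1$ to the sum if it lies in $y^\perp$, and $-1$ otherwise. So the sum equals $-u+q|y^\perp\cap\mathcal O|-|\mathcal O|$. By (3), this is $-q^{r+1}\chi(\langle y\rangle)$ for $y\ne0$ and $q^{r+1}u$ for $y=0$. Summing over $y\in U$ gives the second statement. ∎

## 3. Even characteristic

Theorem 1 rests on the following proposition. Step 1 of the proof is the argument behind Rothaus's degree bound for bent functions [11]. Step 2 is an elementary form of the exactness, in characteristic $2$, that underlies Gow's construction of the spin module [8].

**Proposition 5.** *Let $W$ be an $\mathbb F_2$-space of dimension $2N\ge6$. Let $Q_0$ be a quadratic form on $W$ with non-degenerate polar form $B_0$. Suppose that $f\colon W\to\mathbb Z$ vanishes wherever $Q_0=1$ and satisfies*
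$$\sum_x f(x)(-1)^{B_0(x,y)}=-2^Nf(y)\qquad(y\in W).$$
*Then $\sum_x f(x)^2\equiv0\pmod4$.*

*Proof.* Summing the hypothesis over a subspace $U$ gives $f(U)=-2^{\dim U-N}f(U^\perp)$. Hence
$$f(U)\text{ is even if }\dim U>N,\qquad f(U)=0\text{ if }U=U^\perp.\tag{6}$$

Choose a symplectic basis $e_1,\dots,e_{2N}$ with hyperbolic pairs $(e_{2i-1},e_{2i})$, and let $z_1,\dots,z_{2N}$ be the coordinates. As a function on $W$,
$$Q_0=\omega+(\text{a linear function}),\qquad \omega=\sum_{i=1}^N z_{2i-1}z_{2i}.$$
Call the indices $2i-1$ and $2i$ *partners*. Call a set of indices a *transversal* if it contains exactly one index from each pair of partners.

**Step 1: the polynomial of $f$ modulo 2.** Put $z^I=\prod_{i\in I}z_i$. There is a unique family $\mathcal A$ of index sets with
$$f\equiv\sum_{I\in\mathcal A}z^I\pmod 2.$$
By Möbius inversion, $I\in\mathcal A$ if and only if $f(U_I)$ is odd, where $U_I=\langle e_i:i\in I\rangle$. If $I$ is a transversal, then $U_I=U_I^\perp$. So by (6), every member of $\mathcal A$ has size at most $N$, and no member is a transversal.

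In the graded algebra $\Lambda=\mathbb F_2[z_1,\dots,z_{2N}]/(z_1^2,\dots,z_{2N}^2)$, put
$$T=\sum_{I\in\mathcal A,\ |I|=N}z^I.$$
The function $Q_0f$ vanishes modulo $2$, and the part of degree $N+2$ of its multilinear polynomial is $\omega T$, computed in $\Lambda$. Hence $\omega T=0$.

**Step 2: $T$ is a multiple of $\omega$.** For an index set $I$, let $J(I)$ be the set of elements of $I$ whose partner is not in $I$. Write $T=\sum_JT_J$, where $T_J$ collects the monomials $z^I$ with $J(I)=J$. Multiplication by $\omega$ preserves $J(I)$, so $\omega T_J=0$ for each $J$.

Suppose $T_J\ne0$. No transversal occurs in $T$, so $|J|<N$, and some pair $\{2k-1,2k\}$ is disjoint from $J$. Put $w=z_{2k-1}z_{2k}$ and $\omega'=\omega+w$. Every monomial of $T_J$ contains both or neither of $z_{2k-1},z_{2k}$. Thus $T_J=X+wY$, where $X$ and $Y$ involve neither variable. From
$$0=\omega T_J=\omega'X+w(X+\omega'Y)$$
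we get $X=\omega'Y$, that is, $T_J=\omega Y$. Therefore $T\in\omega\Lambda_{N-2}$.

**Step 3: the sum of squares.** For $S=\sum_{|I|=N}a_Iz^I\in\Lambda_N$, define
$$\gamma(S)=\sum_{\{I,I^c\}}a_Ia_{I^c}\in\mathbb F_2,$$
the sum running over unordered pairs of complementary $N$-sets.

Integers that are congruent modulo $2$ have squares that are congruent modulo $4$. Regarding each $z^I$ as a $\{0,1\}$-valued function, we get
$$\sum_x f(x)^2\equiv\sum_{I,I'\in\mathcal A}2^{\,2N-|I\cup I'|}\equiv2\gamma(T)\pmod4.$$
Indeed, the terms with $I=I'$ are divisible by $2^N$. The other terms come in equal pairs, and a pair contributes modulo $4$ only if $I$ and $I'$ are complementary $N$-sets.

It remains to show that $\gamma$ vanishes on $\omega\Lambda_{N-2}$. The quantity $\gamma(S+S')-\gamma(S)-\gamma(S')$ is the coefficient of $z_1\cdots z_{2N}$ in $SS'$. Since $\omega^2=0$, the map $\gamma$ is additive on $\omega\Lambda_{N-2}$.

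If $|K|=N-2\ge1$, then all monomials of $\omega z^K$ contain the non-empty set $K$, so no two of them are complementary. Thus $\gamma(\omega z^K)=0$. These elements span $\omega\Lambda_{N-2}$, so $\gamma(T)=0$. ∎

**Proof of Theorem 1.** Regard $V$ as an $\mathbb F_2$-space of dimension $2N$, where $2^N=q^{r+1}$ and so $N\ge3$. Put $Q_0=\mathrm{Tr}\circ Q$. By Lemma 4, Proposition 5 applies to $f$. Then (5) gives $u(u+1)\equiv0\pmod4$. As $4\mid q^r$,
$$(q-1)^2\,m(\theta-m)=u(q^r-1-u)\equiv-u(u+1)\equiv0\pmod4.$$
Hence $4\mid m(\theta-m)$. Together with (1), this proves the first statement.

Let $f'$ be the function attached to $\mathcal O'$. Proposition 5 applies to $f$, $f'$ and $f+f'$. Therefore
$$\sum_x f(x)f'(x)=(q-1)|\mathcal O\cap\mathcal O'|+(q-1)^2mm'$$
is even, which proves the second statement. ∎

## 4. Rank three

### A third moment

The collinearity graph of $\mathcal Q^-(5,q)$ has $v=(q+1)(q^3+1)$ vertices. Its adjacency matrix $A$ has the simple eigenvalue $q(q^2+1)$ and the further eigenvalues $q-1$ and $-(q^2+1)$. The eigenspace $\mathcal E$ of $-(q^2+1)$ has dimension $q(q^2-q+1)$. It consists of the real functions that sum to zero on every line.

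Let
$$E=\mathbf 1\mathbf 1^{\top}-(q+1)A+(q^2-1)I.$$
Its entries are $q^2$, $-q$ and $1$ for equal, collinear and non-collinear points respectively. Evaluating $E$ on the three eigenspaces shows that it is $q(q+1)^2$ times the orthogonal projection onto $\mathcal E$.

The next lemma is the well-known vanishing of a Krein parameter of this graph; see [4, 5].

**Lemma 6.** *If $h_1,h_2,h_3\in\mathcal E$, then $\sum_xh_1(x)h_2(x)h_3(x)=0$.*

*Proof.* Let $E_x$ be the columns of $E$. The squared norm of $\sum_xE_x^{\otimes3}$ is a constant multiple of
$$\sum_{x,y}E(x,y)^3=v\big(q^6-q^3\cdot q(q^2+1)+q^4\big)=0.$$
So this tensor is zero. Now take its inner product with $h_1\otimes h_2\otimes h_3$. ∎

Let $\mathcal O$ be as in Theorem 2. By (2), $m\ge q+1$. Fix $P\in\mathcal O$. The lines and planes of the quadric through $P$ are the points and lines of a $\mathcal Q^-(5,q)$. The function $t$ sums to $m-1$ on each line of this quotient, so
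$$t-a\in\mathcal E,\qquad\text{where } a=\frac{m-1}{q+1}.$$

Put $S_2=\sum t(t-1)$ and $S_3=\sum t(t-1)(t-2)$. We have $\sum t=va$, and Lemma 6 gives $\sum(t-a)^3=0$. Hence $\sum t^3=3a\sum t^2-2va^3$, and so
$$S_3=(a-1)\big(3S_2-va(2a-1)\big)=\frac{m-q-2}{q+1}\,\Phi(m).\tag{7}$$
Here, using (4) for $S_2$,
$$\begin{aligned}\Phi(m)&=3S_2-(q^2-q+1)(m-1)(2m-q-3)\\&=(q^2-4q+1)m^2+(q^3+4q^2+5q-4)m-(3q^4+q^3+2q^2+q-3).\end{aligned}$$

We now prove Theorem 2 by cases.

### The case $m=q+1$

By (4) and (7), $S_2=q(q-1)$ and $S_3=q(q-1)(q-2)$. Thus
$$\sum t(t-1)(q-t)=(q-2)S_2-S_3=0.$$
Since $0\le t\le q$, every term is non-negative, so $t$ takes values in $\{0,1,q\}$. The value of $S_2$ shows that $t=q$ occurs exactly once.

So every point of $\mathcal O$ lies on exactly one line contained in $\mathcal O$, and $\mathcal O$ is a union of $q^4+1$ disjoint lines. A plane of the quadric through one of these lines contains no further point of $\mathcal O$. The lines therefore form a *$1$-system*. Luyckx and Thas [10] proved that $\mathcal Q^-(7,q)$ has a unique $1$-system up to equivalence. Hence $\mathcal O$ is classical.

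### The case $m\ge q+3$

If $q\le3$, then $m\geq q+3>\kappa q$. Let $q\ge4$, so that $\Phi$ is increasing on $[0,\infty)$. Since $S_3\ge0$, equation (7) gives $\Phi(m)\ge0$. On the other hand, $\kappa^2+\kappa=3$ gives
$$\Phi(\kappa q)=-(2\kappa-1)^2q^3+(4\kappa+1)(q^2-q)+3<-2q^3+7q^2+3<0.$$
Hence $m>\kappa q$.

### The case $m=q+2$

We show that this case does not occur. Since $m\le(q^2+q)/2$, we have $q\ge3$. If $q$ is even, then $m\equiv2$ and $\theta\equiv1\pmod4$, contrary to Theorem 1. The value $q=3$ is treated in Section 5. So let $q\ge5$ be odd.

By (4) and (7), $S_2=2(q^3-q)$ and $S_3=0$ at every $P\in\mathcal O$. So no line has more than three points of $\mathcal O$, and each $P\in\mathcal O$ lies on exactly $q^3-q$ trisecants.

For a plane $\pi$ of the quadric, let $b(\pi)$ be the number of trisecants in $\pi$. For $P\in\pi\cap\mathcal O$, let $d(P,\pi)$ be the number of them through $P$, so that $\sum_Pd(P,\pi)=3b(\pi)$.

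A point lies in $(q^2+1)(q^3+1)$ planes of the quadric, and a line of the quadric lies in $q^2+1$. So for each $P\in\mathcal O$ the average of $d(P,\pi)$ is $(q^3-q)/(q^3+1)$. Every plane contains $q+2$ points of $\mathcal O$, so the average of $b(\pi)$ over all planes is
$$\bar b=\frac{q+2}{3}\cdot\frac{q^3-q}{q^3+1}<\frac{q+2}{3}.\tag{8}$$

**Suppose $q\ge7$.** In $\pi$, the $q+1$ lines through $P\in\pi\cap\mathcal O$ contain $q+1$ further points of $\mathcal O$. So exactly $d(P,\pi)$ of these lines meet $\mathcal O$ only in $P$. Hence exactly $3b(\pi)+b(\pi)=4b(\pi)$ lines of $\pi$ meet $\mathcal O$ in an odd number of points.

Balister, Bollobás, Füredi and Thompson [1, Section 2] proved that, for odd $q\ge7$, every set of $q+2$ points of $\mathrm{PG}(2,q)$ meets at least $3(q+1)/2$ lines in an odd number of points. Thus $b(\pi)\ge3(q+1)/8\ge(q+2)/3$ for every $\pi$, contrary to (8).

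**Suppose $q=5$.** Then $\bar b=20/9$. We compute the average $\bar c$ of
$$c(\pi)=\sum_{P\in\pi\cap\mathcal O}\binom{d(P,\pi)}2.$$

In the quotient at $P\in\mathcal O$, the function $h=t-1\in\mathcal E$ takes each of the values $1$ and $-1$ exactly $120$ times and is otherwise zero. By Lemma 6, $h^2\perp\mathcal E$. Since $v=756$ and $A$ has eigenvalues $130$, $4$, $-26$, we get
$$\langle h^2,Ah^2\rangle=4\cdot240+126\cdot\frac{240^2}{756}=10560,\qquad\langle h,Ah\rangle=-6240,\qquad \langle h^2,Ah\rangle=0.$$

The trisecants through $P$ have characteristic function $(h^2+h)/2$. Hence
$$\sum_{\pi\ni P}d(P,\pi)\big(d(P,\pi)-1\big)=\tfrac14(10560-6240)=1080.$$
There are $3276$ planes through $P$, so $\bar c=7\cdot540/3276=15/13$.

We claim that $c(\pi)\ge b(\pi)-1$ for every plane $\pi$.

* If $b\le1$, this is clear.
* If $b\ge3$, then $c\ge\sum_P(d-1)=3b-7\ge b-1$.
* Suppose $b=2$ and $c=0$. The two trisecants cover six points of $\mathcal O$ and meet in a point $X\notin\mathcal O$. Let $Z$ be the seventh point of $\pi\cap\mathcal O$. Of the five lines of $\pi$ through $Z$ other than $ZX$, three meet the first triple and three meet the second. Some line meets both, and it is a third trisecant, a contradiction.

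Averaging gives $15/13\ge11/9$, which is false.

## 5. There is no $5$-ovoid of $\mathcal Q^-(7,3)$

This section completes the proof of Theorem 2. The argument is a ternary analogue of Section 3, and it needs a local lemma.

The form $Q'=x_1^2+\dots+x_6^2$ on $\mathbb F_3^6$ is elliptic. Let $L$ be the lattice of integer-valued functions in $\mathcal E$ on its $112$ singular points. It has rank $21$.

**Lemma 7.** *If $h\in L$ and $\langle h,h\rangle\equiv0\pmod3$, then there is a quadratic form $K$ on $\mathbb F_3^6$ with $h(\langle x\rangle)\equiv K(x)\pmod 3$ for all singular $x\ne0$.*

*Proof.* Let $\bar L\subseteq\mathbb F_3^{112}$ be the reduction of $L$, so $\dim\bar L\le21$. The columns $E_y$ lie in $L$ and satisfy
$$E_y(x)\equiv(x\cdot y)^2\pmod 3,\qquad\langle E_y,k\rangle=48\,k(y)\equiv0\pmod 3\quad(k\in L).$$
So their span $C\subseteq\bar L$ consists of quadratic forms and is orthogonal to $\bar L$.

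We have $\dim C\ge19$. To see this, note that $(x\cdot y)^2=\operatorname{tr}(xx^\top yy^\top)$. Thus $E$ modulo $3$ is the Gram matrix of the matrices $xx^\top$ in the $21$-dimensional space of symmetric matrices, on which the trace form is non-degenerate. A quadratic form vanishing on all vectors $e_i\pm e_j\pm e_k$, with $i,j,k$ distinct, is a multiple of $Q'$. So the matrices $xx^\top$ span a hyperplane, and their Gram matrix has rank at least $19$.

Define $h_1(\langle x\rangle)=x_1\cdots x_6\in\{0,\pm1\}$. Up to permutations and sign changes of coordinates, a line of the quadric meeting the support of $h_1$ is spanned by $(1,1,1,0,0,0)$ and $(0,0,0,1,1,1)$. On such a line $h_1$ takes the values $0,0,1,-1$. So $h_1\in L$, and $\langle h_1,h_1\rangle=32$. The reflection $\sigma$ in $e_1$ negates $h_1$, while the reflection $\tau$ in $e_1-e_2$ fixes $h_1$.

The forms $Q'$ and $-Q'$ have the same discriminant, so there is a linear bijection $\varphi$ with $Q'\circ\varphi=-Q'$. By Witt's theorem we may assume $\varphi(e_1)=e_1-e_2$, and then $\varphi\sigma=\tau\varphi$. The function $h_2=h_1\circ\varphi$ lies in $L$, has $\langle h_2,h_2\rangle=32$, and is fixed by $\sigma$. Hence $\langle h_1,h_2\rangle=0$.

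Thus $h_1$ and $h_2$ span a non-degenerate $2$-space modulo $3$. Comparing dimensions gives $\bar L=\mathbb F_3h_1\oplus\mathbb F_3h_2\oplus C$. If $h\equiv\alpha h_1+\beta h_2+K$ with $K\in C$, then $\langle h,h\rangle\equiv2(\alpha^2+\beta^2)$. This vanishes in $\mathbb F_3$ only if $\alpha=\beta=0$. ∎

Now take the elliptic form $Q=x_1^2+\dots+x_7^2-x_8^2$ on $\mathbb F_3^8$, and suppose that $\mathcal O$ is a $5$-ovoid. Let $f$ be as in Section 2, so $f(0)=-10$. Let $F$ be the *reduced* polynomial representing $f$ modulo $3$, that is, the one with all exponents at most $2$.

**Step 1: $\deg F\le8$.** Since $f(-x)=f(x)$, all monomials of $F$ have even degree. The coefficient of $\prod x_i^{n_i}$ in $F$ is
$$\pm\sum_xf(x)\prod_ip_{n_i}(x_i),$$
where $p_0$ is the indicator function of $0$, $p_1(s)=s$ and $p_2=1$.

Suppose that $\sum n_i=2k$. Pair up the indices with $n_i=1$ and use the identity
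$$ss'=\mathbf 1_{s=s'}-\mathbf 1_{s=-s'}\qquad(s,s'\in\mathbb F_3).$$
The coefficient becomes a signed sum of values $f(U)$ with $\dim U=k$. By Lemma 4, these are divisible by $3$ when $k\ge5$. This proves the degree bound.

Let $T$ be the part of $F$ of degree $8$, regarded as an element of
$$\mathcal R=\mathbb F_3[x_1,\dots,x_8]/(x_1^3,\dots,x_8^3).$$
Reducing a polynomial by $x_i^3\mapsto x_i$ lowers the degree of each affected monomial. So $Qf\equiv0$ implies $QT=0$ in $\mathcal R$.

The only monomial of degree at most $16$ with non-zero sum over $\mathbb F_3^8$ is $x_1^2\cdots x_8^2$. By (5), $\sum f^2=920\not\equiv0\pmod3$. Hence
$$T^2\ne0\quad\text{in }\mathcal R.\tag{9}$$

**Step 2: local information.** Fix $i\le7$, put $x=x_i$ and $y=x_8$, and let $z$ denote the other six variables. Then $Q=Q'(z)+x^2-y^2$. Let $\mathcal R'$ be the subring of $\mathcal R$ generated by these six variables, and write $T=\sum_{a,b}T_{ab}x^ay^b$ with $T_{ab}\in\mathcal R'$. We claim that
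$$T_{11}\in Q'^2\mathcal R',\qquad T_{20}+T_{02}\in Q'^2\mathcal R'.\tag{10}$$

Consider the singular point $P=\langle e_i\pm e_8\rangle$ and identify $P^\perp/P$ with the $z$-space. Put $M=5-\chi(P)$ and
$$g(z)=\sum_{\lambda\in\mathbb F_3}f\big(z+\lambda(e_i\pm e_8)\big).$$
Then $g$ vanishes on non-singular vectors, agrees with $t$ on non-zero singular vectors, and has $g(0)=-2M\equiv M\pmod3$.

The function $h=4t-M$ lies in $L$. By (4), $\sum t=28M$, and $\sum t^2$ equals $160$ if $P\in\mathcal O$ and $250$ otherwise. Thus
$$\langle h,h\rangle=16\sum t^2-112M^2\in\{768,\ 1200\},$$
which is divisible by $3$. Since $h\equiv t-M\pmod 3$, Lemma 7 gives a quadratic form $K$ with
$$g\equiv(1-Q'^2)(M+K)\pmod 3\quad\text{on }\mathbb F_3^6.$$

So the part of degree $6$ of the reduced polynomial of $g$ is $-Q'^2K$, computed in $\mathcal R'$. Summing $F$ over $\lambda$ shows that this same part equals $-(T_{20}\pm T_{11}+T_{02})$. Using both signs gives (10).

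**Step 3: $T^2=0$.** Write $T=\sum_JT^{(J)}$, where $T^{(J)}$ collects the monomials whose set of indices with odd exponent is $J$. Only sets $J$ of even size occur. Multiplication by $Q$ or by $Q'$ preserves $J$. Therefore $QT^{(J)}=0$, and (10) holds for each $T^{(J)}$ in place of $T$.

The part of $\mathcal R$ of degree $16$ is spanned by $x_1^2\cdots x_8^2$, so $T^2=\sum_J(T^{(J)})^2$. Note also that $Q'^3=0$ in $\mathcal R'$, so every element of $Q'^2\mathcal R'$ has square zero.

Fix $J$. Since $|J|$ is even, we can choose $i\le7$ such that $J$ contains both or neither of $i$ and $8$. We use the notation of Step 2 for this $i$.

If $J$ contains both, then $T^{(J)}=T^{(J)}_{11}xy$, which has square zero by (10).

If $J$ contains neither, write $T^{(J)}=\alpha+\beta x^2+\gamma y^2+\delta x^2y^2$ with coefficients in $\mathcal R'$. The equation $QT^{(J)}=0$ gives
$$Q'\beta=-\alpha,\qquad Q'\gamma=\alpha,\qquad Q'\delta=\beta-\gamma.$$
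In characteristic $3$ it follows that $\alpha=Q'(\beta-\gamma)$, and so $\alpha\delta=(\beta-\gamma)^2$. As $(T^{(J)})^2$ has degree $16$, only its $x^2y^2$ term can be non-zero. Hence, by (10),
$$(T^{(J)})^2=2(\alpha\delta+\beta\gamma)\,x^2y^2=2(\beta+\gamma)^2x^2y^2=0.$$

Thus $T^2=0$, contrary to (9). So $\mathcal Q^-(7,3)$ has no $5$-ovoid, and Theorem 2 is proved. ∎

## 6. Proof of Corollary 3

In parts 1 and 2 we may assume $0<m\le\theta/2$.

1. For $q=3$, Theorem 2 leaves only $m=4$ and $m=6$, and (1) excludes $6$. For $q=4$ we have $5\le m\le10$, and Theorem 1 requires $20\mid m(21-m)$, so $m=5$. In both cases $\mathcal O$ is classical by Theorem 2.

2. By (2) we have $5\le m\le7$. None of these values satisfies $12\mid m(15-m)$.

3. By field reduction [9], an $m$-ovoid of $\mathcal H(2r,q^2)$ gives an $m(q+1)$-ovoid of $\mathcal Q^-(4r+1,q)$. For the latter, $u=m(q^2-1)\equiv-m\pmod4$. The proof of Theorem 1 gives $4\mid u(u+1)$, so $4\mid m(m-1)$. ∎
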